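\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cC}{\mathcal C}

\title{Lengths Of Tor For Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the analogs of the Buchsbaum--Eisenbud--Horrocks bound and of the total rank bound fail for Tor of two complete intersections. In every regular local ring $R$ of dimension $n\geq 4$, and for every $3\leq k\leq n$, we find complete intersections $I$ and $J$ of codimensions $k$ and $n$ such that $\Tor_i^R(R/I,R/J)$ has length less than $\binom ki\,\ell(R/(I+J))$ for all $0<i<k$. The total length can fall short by a factor exponential in $k$. Over an algebraically closed field we prove that the bounds become true when $R/(I+J)$ is replaced by any smoothable quotient. Along the way we show that in length at most $8$, away from characteristics $2$ and $3$, the original bounds hold exactly when $R/(I+J)$ is smoothable.
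\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:intro}

Walker in \cite{Walker} proves that a nonzero module $M$ of finite length over a regular local ring $R$ of dimension $n$ has total Betti number at least $2^n$. This is the summed form of the Buchsbaum--Eisenbud--Horrocks conjecture $\beta_i(M)\geq\binom ni$. When $2$ is invertible he deduces it from an inequality of lengths,
\[\sum_i\ell\,\Tor_i^R(M,M)\geq 2^n\,\ell(M).\]
We refer to \cite{VW} and \cite{VandeBogert} for characteristic two, and to Iyengar and Walker \cite{IW} for the failure of the rank bound for complexes.

One would like such an inequality for two different modules, and the first case to try is that of two complete intersections. Let $I$ and $J$ be generated by regular sequences in $R$ of lengths $k$ and $n$, and set
\[\tau_i=\ell\,\Tor_i^R(R/I,R/J),\qquad\mbox{so that}\qquad \tau_0=\ell(R/(I+J)).\]
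These numbers arise in the work of Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella on functions on isolated complete intersection singularities. They conjectured that $\tau_i=\binom ki\tau_0$ (\cite{LNOT}, Conjecture 4.9) and proved this for $k=2$. Boix and Lima-Pereira \cite{BL} proved further cases and disproved the equality in general. In both of their examples Tor is too \emph{long}: they find $14$ in place of $12$ in one, and $30$ and $46$ in place of $28$ and $42$ in the other. They go on to propose a local variant of the Buchsbaum--Eisenbud--Horrocks conjecture, along with a corresponding total rank conjecture. We take up this problem in the form of the lower bounds which their examples leave open, namely
\begin{equation}\label{eqn:BEH}
\tau_i\geq\binom ki\tau_0\qquad\mbox{for all $i$,}
\end{equation}
and the weaker
\begin{equation}\label{eqn:total}
\tau_0+\tau_1+\dots+\tau_k\geq 2^k\,\tau_0.
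\end{equation}

Both are false. The general statement is theorem \ref{thm:main}, but the smallest case can be given here. If $a,b,c,d$ is a regular system of parameters and
\[I=(ab,\ cd,\ ac+bd+a^2+b^2),\qquad J=(a^2,b^2,c^2,d^2),\]
then
\[(\tau_0,\tau_1,\tau_2,\tau_3)=(8,22,22,8),\]
while \eqref{eqn:BEH} asks for at least $(8,24,24,8)$. Here $R/(I+J)$ is one of the algebras with Hilbert function $(1,4,3)$ which are known, from Iarrobino and Emsalem \cite{IE} and from Cartwright, Erman, Velasco and Viray \cite{CEVV}, not to be smoothable. We will see that over an algebraically closed field no counterexample can be smoothable. We obtain counterexamples whenever $3\leq k\leq n$ and $n\geq4$. The one pair $(n,k)$ that we do not decide is $n=k=3$.

The plan of the paper is this. Section \ref{section:koszul} recalls what we need about Koszul homology and shows that the problem depends only on the ideal $I+J$. This material is standard; lengths of Koszul homology were used as invariants of ideals by Huneke \cite{Huneke}. In section \ref{section:smoothable} we prove a corrected form of \eqref{eqn:BEH}. Section \ref{section:pfaffian} contains the main computation, in which the Pfaffian used in \cite{CEVV} to detect smoothability turns up as the middle strand of a Koszul complex. In section \ref{section:counter} we carry this computation over to an arbitrary regular local ring and amplify it by taking products.

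Throughout, $(R,\m)$ is a regular local ring of dimension $n$, $\ell$ denotes length, and $\kappa$ is a field. Regular sequences lie in the maximal ideal. For a sequence $\mathbf f$ in a ring $T$ we write $K(\mathbf f;T)$ for the Koszul complex and $H_i(\mathbf f;T)$ for its homology. When there is a grading, a second subscript records the internal degree. We index homologically.

\section{Koszul Homology}\label{section:koszul}

Let $I=(\mathbf f)$ and $J=(\mathbf g)$ be as in the introduction. The complexes $K(\mathbf f;R)$ and $K(\mathbf g;R)$ resolve $R/I$ and $R/J$, so
\begin{equation}\label{eqn:tor}
\Tor_i^R(R/I,R/J)\cong H_i(\mathbf f;R/J)\cong H_i(\mathbf f,\mathbf g;R).
\end{equation}
We are therefore studying the Koszul homology of $n+k$ generators of $I+J$. Its dependence on the generators is well understood (cf.\ \cite{BH}, section 1.6).

\begin{lem}\label{lem:generators}
Let $\fa$ be a proper ideal in a noetherian local ring $T$. If $\mathbf f$ is a sequence of $r$ generators of $\fa$ and $\mathbf h$ is a minimal sequence of $\mu$ generators, then
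\[H_i(\mathbf f;T)\cong\bigoplus_j H_{i-j}(\mathbf h;T)^{\oplus\binom{r-\mu}{j}}.\]
\end{lem}
\begin{proof}
Lift $\mathbf f:T^r\to\fa$ through $\mathbf h:T^\mu\to\fa$. The lift $T^r\to T^\mu$ is onto by Nakayama's lemma, so it splits and has free kernel. After a change of basis of $T^r$ we thus have $\mathbf f=(\mathbf h,0,\dots,0)$. Then $K(\mathbf f;T)=K(\mathbf h;T)\otimes\bigwedge T^{r-\mu}$, with zero differential on the second factor.
\end{proof}

\begin{dfn}
Let $\fa\subset R$ be an $\m$-primary ideal generated by a sequence $\mathbf f$ of length $r$. We put
\[\rho_{\fa}(z)=\frac{\sum_i\ell\,H_i(\mathbf f;R)\,z^i}{\ell(R/\fa)\,(1+z)^{r-n}}.\]
\end{dfn}

By lemma \ref{lem:generators} this rational function does not depend on $\mathbf f$, and by \eqref{eqn:tor} we have
\begin{equation}\label{eqn:rho}
\sum_i\tau_iz^i=\tau_0\,(1+z)^k\,\rho_{I+J}(z).
\end{equation}
In particular \eqref{eqn:total} says that $\rho_{I+J}(1)\geq1$.

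\begin{lem}\label{lem:embedding}
If $x\in\fa\setminus\m^2$, then $\rho_\fa=\rho_{\fa/(x)}$, where the right side is computed over the regular local ring $R/(x)$.
\end{lem}
\begin{proof}
Take generators $(x,\mathbf f)$ of $\fa$. Since $x$ is not a zero divisor, $H_i(x,\mathbf f;R)\cong H_i(\mathbf f;R/(x))$. Both $r$ and $n$ drop by one.
\end{proof}

The next lemma frees us from checking that the generators of $I$ form a regular sequence.

\begin{lem}\label{lem:regular}
Let $J$ be $\m$-primary and let $f_1,\dots,f_k\in\m$, with $k\leq n$. There is a regular sequence $f_1',\dots,f_k'$ with $f_j'\equiv f_j\bmod J$.
\end{lem}
\begin{proof}
Suppose $f_1',\dots,f_{j-1}'$ have been chosen. Since $R$ is Cohen--Macaulay, the associated primes of the ideal they generate have height $j-1<n$, so none of them contains $J$. By the coset form of prime avoidance (\cite{Kaplansky}, theorem 124), some element of $f_j+J$ lies outside all of them.
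\end{proof}

\section{Smoothable Algebras}\label{section:smoothable}

In this section $\kappa$ is algebraically closed and $R=\kappa[[x_1,\dots,x_n]]$.

\begin{dfn}
A finite $\kappa$-algebra $C$ is {\em smoothable} if there is a finite free $\kappa[[s]]$-algebra $\cC$ such that $\cC/s\cC\cong C$ and $\cC[1/s]$ is \'etale over $\kappa((s))$.
\end{dfn}

This is the usual notion: $\mathrm{Spec}\,C$ lies in the closure of the locus of reduced subschemes in the Hilbert scheme of points. Koszul homology has binomial lengths at a reduced point, and lengths can only go up under specialization. Since the generators of an ideal may be deformed freely, this argument applies even when only a subscheme can be smoothed.

\begin{thm}\label{thm:smoothable}
Let $f_1,\dots,f_r$ generate an $\m$-primary ideal $\fa\subset R$, and let $C$ be a smoothable quotient of $R/\fa$. Then for all $i$
\[\ell\,H_i(\mathbf f;R)\geq\binom{r-n}{i}\dim_\kappa C.\]
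\end{thm}
\begin{proof}
We may assume $C\neq0$. Let $\cC$ be a smoothing of $C$; it is a complete local ring. Lifting the images of the $x_i$ gives a surjection $P=\kappa[[s,x_1,\dots,x_n]]\to\cC$, with kernel $\fC$ say. The image of $\fC$ in $R=P/sP$ is the kernel of $R\to C$, which contains $\fa$. So each $f_j$ lifts to some $\varphi_j\in\fC$.

Let $\Sigma$ be the finite set of primes of $P$ which contain $\fC$ but not $s$. For $\p\in\Sigma$ the ring $P/\p$ has dimension one, so $P_\p$ is regular of dimension $n$. Since $\cC[1/s]$ is the product of the residue fields $\kappa(\p)$, the ideal $\fC P[1/s]$ is the intersection of the maximal ideals $\p P[1/s]$, and
\begin{equation}\label{eqn:degree}
\sum_{\p\in\Sigma}[\kappa(\p):\kappa((s))]=\dim_\kappa C.
\end{equation}
By the Chinese remainder theorem, after clearing powers of $s$, there are $\psi_1,\dots,\psi_n\in\fC$ which give a basis of $\p P_\p/\p^2P_\p$ for every $\p\in\Sigma$. Note that $r\geq n$. For $\lambda\in\kappa$ put
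\[F_j=\varphi_j+\lambda s\psi_j\quad (j\leq n),\qquad F_j=\varphi_j\quad(j>n).\]
For each $\p$, the determinant of $F_1,\dots,F_n$ with respect to the basis $\psi_1,\dots,\psi_n$ is a polynomial in $\lambda$ over $\kappa(\p)$ with leading term $s^n\lambda^n$. Since $\kappa$ is infinite we may choose $\lambda$ so that none of these determinants vanishes. Then $\mathbf F$ lifts $\mathbf f$ and generates $\p P_\p$ for every $\p\in\Sigma$. Lemma \ref{lem:generators} gives
\begin{equation}\label{eqn:generic}
H_i(\mathbf F;P)_\p\cong\kappa(\p)^{\oplus\binom{r-n}{i}}\qquad(\p\in\Sigma).
\end{equation}

The complete ring $P/(\mathbf F)$ is finite over $\kappa[[s]]$, because its reduction modulo $s$ is $R/\fa$. Hence $H=H_i(\mathbf F;P)$ is a finite $\kappa[[s]]$-module. Moreover $H[1/s]$ is a module over the artinian ring $(P/(\mathbf F))[1/s]$, so it is the direct sum of its localizations. By \eqref{eqn:degree} and \eqref{eqn:generic} the rank of $H$ over $\kappa[[s]]$ is at least $\binom{r-n}{i}\dim_\kappa C$. Finally, the exact sequence
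\[0\to K(\mathbf F;P)\stackrel{s}{\to}K(\mathbf F;P)\to K(\mathbf f;R)\to0\]
embeds $H/sH$ in $H_i(\mathbf f;R)$, and the dimension of $H/sH$ is at least the rank of $H$.
\end{proof}

\begin{cor}\label{cor:smoothable}
Let $I,J\subset R$ be generated by regular sequences of lengths $k$ and $n$. For every smoothable quotient $C$ of $R/(I+J)$ we have
\[\tau_i\geq\binom ki\dim_\kappa C.\]
In particular \eqref{eqn:BEH} and \eqref{eqn:total} hold when $R/(I+J)$ is smoothable.
\end{cor}
\begin{proof}
Apply the theorem to the sequence $(\mathbf f,\mathbf g)$ in \eqref{eqn:tor}.
\end{proof}

\begin{rmk}
Monomial algebras are smoothable (see \cite{CEVV}). So the corollary applies whenever $I+J$ is a monomial ideal, whether or not $I$ and $J$ are.
\end{rmk}

\section{Quadrics and the Pfaffian}\label{section:pfaffian}

For the moment $\kappa$ is any field. Let $V$ be a $4$-dimensional vector space, and let $Q_1,Q_2,Q_3$ be symmetric bilinear forms on $V$, viewed as maps $V\to V^\ast$. We form the $12\times12$ skew-symmetric matrix
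\[M(Q_1,Q_2,Q_3)=\begin{pmatrix}0&Q_3&-Q_2\\-Q_3&0&Q_1\\Q_2&-Q_1&0\end{pmatrix}.\]
Its Pfaffian is the Salmon--Turnbull Pfaffian of \cite{CEVV}; the same construction underlies Strassen's equations for tensors \cite{Strassen}. In the bases $e_2\wedge e_3,\ e_3\wedge e_1,\ e_1\wedge e_2$ and $e_1,e_2,e_3$ it is the matrix of
\begin{equation}\label{eqn:M}
{\textstyle\bigwedge^2}\kappa^3\otimes V\to\kappa^3\otimes V^\ast,\qquad e_i\wedge e_j\otimes u\mapsto e_j\otimes Q_iu-e_i\otimes Q_ju.
\end{equation}
Its rank is therefore unchanged by the actions of $GL_3$ and $GL(V)$. We call the triple {\em nondegenerate} if $M$ is invertible.

\begin{lem}\label{lem:nondeg}
If $Q_1,Q_2,Q_3$ is nondegenerate, then every nontrivial linear combination of the $Q_j$ has rank at least $2$, and no nonzero vector is in the kernel of all the $Q_j$.
\end{lem}
\begin{proof}
After acting by $GL_3$ we may assume the linear combination is $Q_3$. The matrix $M(Q_1,Q_2,0)$ is supported on four rows and four columns, so it has rank at most $8$. Hence $12\leq 8+2\,\mathrm{rank}\,Q_3$. If $Q_ju=0$ for all $j$, then $(u,0,0)$ is in the kernel of $M$.
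\end{proof}

In particular a nondegenerate triple is linearly independent, and nondegeneracy is a property of the space it spans.

Now let $A$ be the quotient of $\kappa[a,b,c,d]$ by a regular sequence of four quadrics. Then $A$ is Gorenstein with Hilbert function $(1,4,6,4,1)$. Fix an isomorphism $\int:A_4\to\kappa$; multiplication then identifies $A_{4-j}$ with $A_j^\ast$. An element $q\in A_2$ gives the symmetric form $(u,v)\mapsto\int quv$ on $V=A_1$. As a map $V\to V^\ast=A_3$ this form is multiplication by $q$. We call $q_1,q_2,q_3\in A_2$ nondegenerate if their forms are.

\begin{prop}\label{prop:computation}
Let $q_1,q_2,q_3\in A_2$ be nondegenerate. Then the dimensions of $H_i(\mathbf q;A)_w$ are as follows, with blank entries zero:
\[
\begin{array}{c|ccccccccccc|c}
w&0&1&2&3&4&5&6&7&8&9&10&\mathrm{total}\\ \hline
H_0&1&4&3&&&&&&&&&8\\
H_1&&&&8&14&&&&&&&22\\
H_2&&&&&&&14&8&&&&22\\
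H_3&&&&&&&&&3&4&1&8
\end{array}
\]
\end{prop}
\begin{proof}
Write $K=K(\mathbf q;A)$, so that $K_{i,w}=\bigwedge^i\kappa^3\otimes A_{w-2i}$. Multiplication gives perfect pairings
\[K_{i,w}\times K_{3-i,10-w}\to K_{3,10}\cong\kappa.\]
Since $K_4=0$, the Leibniz rule shows that the differential is its own adjoint up to sign. Thus $H_{i,w}$ is dual to $H_{3-i,10-w}$, and it suffices to treat $w\leq5$.

By lemma \ref{lem:nondeg} the $q_j$ are linearly independent, and the map $A_1\to A_3^{\oplus3}$ given by $u\mapsto(q_1u,q_2u,q_3u)$ is injective. Transposing this map we get
\begin{equation}\label{eqn:onto}
q_1A_1+q_2A_1+q_3A_1=A_3,\qquad\mbox{and hence}\qquad q_1A_2+q_2A_2+q_3A_2=A_4.
\end{equation}

For $w=0$ and $w=1$ the complex consists of $A_w$ alone. For $w=2$ it is the injection $\kappa^3\to A_2$, whose cokernel has dimension $3$. For $w=3$ it is $\kappa^3\otimes A_1\to A_3$, which is onto by \eqref{eqn:onto} and so has kernel of dimension $12-4=8$. For $w=4$ it is
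\[{\textstyle\bigwedge^2}\kappa^3\to\kappa^3\otimes A_2\to A_4.\]
The first map is injective because the $q_j$ are independent, and the second is onto by \eqref{eqn:onto}. The homology in the middle has dimension $18-3-1=14$. For $w=5$ the complex is
\[{\textstyle\bigwedge^2}\kappa^3\otimes A_1\to\kappa^3\otimes A_3,\]
since $A_5=0$. This is the map \eqref{eqn:M}, which is an isomorphism by hypothesis.
\end{proof}

If $\fa\subset\kappa[[a,b,c,d]]$ is the ideal generated by all seven quadrics, the proposition gives
\begin{equation}\label{eqn:rho8}
\rho_\fa(z)=\frac{8+22z+22z^2+8z^3}{8(1+z)^3}=\frac{8+14z+8z^2}{8(1+z)^2}=1-\frac{z}{4(1+z)^2}.
\end{equation}
We still need a nondegenerate triple, and we will want one that works in every characteristic.

\begin{lem}\label{lem:example}
Over any field, the elements $q_1=ac+bd$, $q_2=ab$, $q_3=cd$ of
\[A=\kappa[a,b,c,d]/(a^2,b^2,c^2,d^2)\]
are nondegenerate.
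\end{lem}
\begin{proof}
Normalize by $\int abcd=1$, and use the basis $a,b,c,d$ to regard the forms as endomorphisms of $V$. Then $Q_1$ exchanges $a$ with $c$ and $b$ with $d$. The map $Q_2$ exchanges $c$ with $d$ and kills $a$ and $b$, while $Q_3$ exchanges $a$ with $b$ and kills $c$ and $d$. Let $(u_1,u_2,u_3)$ be in the kernel of $M$. As $Q_1^2=1$, the last two block rows give $u_3=Q_1Q_3u_1$ and $u_2=Q_1Q_2u_1$. The first block row then reads
\[(Q_3Q_1Q_2-Q_2Q_1Q_3)u_1=0.\]
This operator sends $a,b,c,d$ to $-c,-d,a,b$ respectively, so it is invertible. Hence $u_1=u_2=u_3=0$.
\end{proof}

This is all that theorem \ref{thm:main} will require. In the rest of the section we show that \eqref{eqn:rho8} describes every non-smoothable local algebra of length $8$. Let $(B,\mathfrak n)$ be a local $\kappa$-algebra with Hilbert function $(1,4,3)$. Each functional $\phi$ on $\mathfrak n^2$ gives a symmetric form $(u,v)\mapsto\phi(uv)$ on $\mathfrak n/\mathfrak n^2$. We call the resulting $3$-dimensional space of forms the {\em net} of $B$. We will use the main results of \cite{CEVV}:

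\begin{thm}[Cartwright--Erman--Velasco--Viray]\label{thm:CEVV}
Let $\kappa$ be algebraically closed of characteristic different from $2$ and $3$. A local $\kappa$-algebra of length at most $8$ fails to be smoothable if and only if it has Hilbert function $(1,4,3)$ and its net is nondegenerate.
\end{thm}

Some care is needed in applying this, because the net of $A/(\mathbf q)$ is not spanned by the forms of the $q_j$. It comes from their orthogonal complement in $A_2$.

\begin{prop}\label{prop:eight}
Let $\kappa$ be as in theorem \ref{thm:CEVV} and let $\fa\subset R=\kappa[[x_1,\dots,x_n]]$ have colength $8$. If $B=R/\fa$ is not smoothable, then $\fa$ is minimally generated by $n+3$ elements and $\rho_\fa$ is given by \eqref{eqn:rho8}.
\end{prop}
\begin{proof}
By theorem \ref{thm:CEVV}, $B$ has Hilbert function $(1,4,3)$ and a nondegenerate net. Factoring out an element of $\fa\setminus\m^2$ lowers both $n$ and the minimal number of generators by one. So by lemma \ref{lem:embedding} we may assume $n=4$. Then $\fa$ is generated by $\m^3$ and a $7$-dimensional space $U$ of quadrics.

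The quadrics in $U$ have no common zero in $\mathbb P^3$. Indeed, evaluation at a common zero would be a functional on $B_2$ whose form has rank one, contradicting lemma \ref{lem:nondeg}. Four general members of $U$ therefore form a regular sequence. Let $A$ be the quotient by these. Let $W\subset A_2$ be the $3$-dimensional image of $U$, and let $W^\perp\subset A_2$ be its orthogonal complement under $(q,q')\mapsto\int qq'$. The functionals on $B_2=A_2/W$ are given by the elements of $W^\perp$. Thus the net of $B$ consists of the forms of $W^\perp$, and so $W^\perp$ is nondegenerate.

Apply proposition \ref{prop:computation} to $W^\perp$. The algebra $B'=A/(W^\perp)$ has Hilbert function $(1,4,3)$, and the first Koszul homology of its seven defining quadrics has length $22<3\cdot8$. By theorem \ref{thm:smoothable}, $B'$ is not smoothable, so its net is nondegenerate by theorem \ref{thm:CEVV}. This net consists of the forms of $W^{\perp\perp}=W$.

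We may now apply proposition \ref{prop:computation} to $W$. The algebra $A/(W)$ has length $8$ and maps onto $B$, so it equals $B$. Hence $\fa$ is generated by $U$, and \eqref{eqn:rho8} applies.
\end{proof}

\section{Counterexamples to the Binomial Bounds}\label{section:counter}

We return to an arbitrary regular local ring $R$, possibly of mixed characteristic. To handle all cases at once we first work over the integers. Fix $m\geq1$ with $4m\leq n$, and let $T$ be the polynomial ring over $\Z$ in the $n$ variables
\[a_j,b_j,c_j,d_j\quad(1\leq j\leq m),\qquad y_1,\dots,y_{n-4m}.\]
We make $R$ a $T$-algebra by sending these to a regular system of parameters. Let $\mathbf g$ be the sequence of length $n$ consisting of all the $a_j^2,b_j^2,c_j^2,d_j^2$ and all the $y_l$. Let $\mathbf q$ be the sequence of length $3m$ consisting of all the $a_jc_j+b_jd_j$, $a_jb_j$ and $c_jd_j$.

\begin{lem}\label{lem:basechange}
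We have $\displaystyle\sum_i\ell\,H_i(\mathbf q,\mathbf g;R)\,z^i=(8+22z+22z^2+8z^3)^m$.
\end{lem}
\begin{proof}
Let $K=K(\mathbf q,\mathbf g;T)$. For a field $\kappa$, the complex $K\otimes_\Z\kappa$ is the tensor product over $\kappa$ of $m$ copies of the Koszul complex of the seven quadrics of lemma \ref{lem:example} with the Koszul complex of the variables $y_l$. By proposition \ref{prop:computation} and the K\"unneth formula, the dimensions of its homology are the coefficients of the stated polynomial. In each internal degree they are independent of $\kappa$. Each internal degree of $K$ is a bounded complex of finitely generated free abelian groups, so the universal coefficient theorem shows that $H_i(K)$ is torsion-free. It is therefore free abelian of rank $h_i$, where $h_i$ is the coefficient of $z^i$.

Filtering by internal degree, we find that the $T$-module $H_i(K)$ is an iterated extension of $h_i$ copies of $\Z=T/T_{>0}$. The variables form a regular sequence generating $\m$, so $\Z\otimes_TR=R/\m$ and $\Tor^T_j(\Z,R)=0$ for $j>0$. It follows that $\Tor_j^T(H_i(K),R)=0$ for $j>0$, and that $H_i(K)\otimes_TR$ has length $h_i$. The spectral sequence
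\[\Tor_j^T(H_i(K),R)\Rightarrow H_{i+j}(K\otimes_TR)\]
then gives $H_i(\mathbf q,\mathbf g;R)\cong H_i(K)\otimes_TR$.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be any regular local ring of dimension $n$. Let $m\geq1$ and $k$ be integers with $4m\leq n$ and $3m\leq k\leq n$. There are ideals $I$ and $J$, generated by regular sequences of lengths $k$ and $n$, such that
\[\sum_i\ell\,\Tor_i^R(R/I,R/J)\,z^i=(1+z)^{k-2m}(8+14z+8z^2)^m.\]
For these ideals
\[\tau_i<\binom ki\tau_0\quad\mbox{for all $0<i<k$},\qquad\mbox{and}\qquad\sum_i\tau_i=\left(\frac{15}{16}\right)^m2^k\,\tau_0.\]
\end{thm}
\begin{proof}
Take $J=(\mathbf g)$. It is $\m$-primary with $n$ generators, so $\mathbf g$ is a regular sequence. Append $k-3m$ zeros to $\mathbf q$ and apply lemma \ref{lem:regular}. This gives a regular sequence of length $k$ generating an ideal $I$ with $I+J=(\mathbf q,\mathbf g)$. By lemma \ref{lem:basechange} we have $\tau_0=8^m$ and
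\[\rho_{I+J}(z)=\left(\frac{8+14z+8z^2}{8(1+z)^2}\right)^m,\]
so the formula follows from \eqref{eqn:rho}. Setting $z=1$ gives the total length.

The coefficients of $8+14z+8z^2$ are nonnegative and are at most those of $8(1+z)^2$. Using this bound on all but one of the $m$ factors we get
\[\frac{\tau_i}{\tau_0}\leq\binom ki-\frac14\binom{k-2}{i-1},\]
which is less than $\binom ki$ for $0<i<k$.
\end{proof}

\begin{cor}\label{cor:false}
The bounds \eqref{eqn:BEH} and \eqref{eqn:total} fail in every regular local ring of dimension $n\geq4$, for every $3\leq k\leq n$. Neither becomes true if its right side is multiplied by a positive absolute constant. Nor does \eqref{eqn:total} become true if $2^k$ is replaced by $\gamma^k$ with $\gamma>(15/2)^{1/3}=1.957\ldots$
\end{cor}
\begin{proof}
For the first claim take $m=1$. For the others take $k=3m$ and $n=4m$, so that $\sum_i\tau_i=(15/2)^m\tau_0$, and let $m$ grow.
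\end{proof}

The example with $\tau_0=8$ is as small as possible, and we can describe all the others of that size.

\begin{cor}\label{cor:eight}
Let $R=\kappa[[x_1,\dots,x_n]]$, with $\kappa$ algebraically closed of characteristic different from $2$ and $3$. Let $I$ and $J$ be generated by regular sequences of lengths $k$ and $n$, and suppose $\ell(R/(I+J))\leq8$. Then each of \eqref{eqn:BEH} and \eqref{eqn:total} holds if and only if $R/(I+J)$ is smoothable. If it is not smoothable, then $k\geq3$ and
\[\tau_i=8\binom ki-2\binom{k-2}{i-1}.\]
\end{cor}
\begin{proof}
The smoothable case is corollary \ref{cor:smoothable}. Otherwise the length is $8$ by theorem \ref{thm:CEVV}, and we apply proposition \ref{prop:eight} and \eqref{eqn:rho}. Since $I+J$ is generated by $n+k$ elements, we have $k\geq3$.
\end{proof}

\begin{rmk}
The example in the introduction is the case $(n,k,m)=(4,3,1)$. Its three quadrics do form a regular sequence, since $ac+bd+a^2+b^2$ lies in none of the associated primes $(a,c)$, $(a,d)$, $(b,c)$, $(b,d)$ of $(ab,cd)$. Nondegeneracy is an open condition, so over $\mathbb C$ three general quadrics give the same lengths. Then $I$ defines eight lines through the origin, an isolated complete intersection singularity, and $J$ is the Jacobian ideal of $a^3+b^3+c^3+d^3$. So the bounds fail also in the geometric setting of \cite{LNOT}.
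\end{rmk}

\begin{rmk}
The two halves of the paper can be combined to say something about smoothability itself. Let $\kappa$ be algebraically closed and let $B=A/(q_1,q_2,q_3)$, with notation as in lemma \ref{lem:example}. Summing the inequalities of theorem \ref{thm:smoothable} over $i$ and using lemma \ref{lem:basechange}, we see that every smoothable quotient of $B^{\otimes m}$ has length at most $(15/2)^m$. This is an exponentially small fraction of the length $8^m$ of $B^{\otimes m}$.
\end{rmk}

\end{document}
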